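\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\URec}{\operatorname{URec}}
\newcommand{\FRec}{\operatorname{FRec}}
\newcommand{\UFRec}{\operatorname{UFRec}}
\newcommand{\RRec}{\operatorname{RRec}}
\newcommand{\Rec}{\operatorname{Rec}}
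\newcommand{\lspan}{\operatorname{span}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Bdsup}{\overline{\operatorname{Bd}}}
\newcommand{\cl}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\begin{center}
{\LARGE\bf Dense lineability for the strong notions\\[4pt] of linear recurrence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We answer the four problems of L\'opez-Mart\'inez and Menet on the dense lineability of sets of recurrent vectors, on every separable Banach space. The sets of uniformly recurrent vectors and of reiteratively recurrent vectors are dense lineable whenever they are dense. For frequent and for $\Uc$-frequent recurrence, the same holds for all operators on a space if and only if that space is quasi-reflexive. The corresponding $T\oplus T$-problems have the same answers.
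\end{abstract}

\section{Introduction}

Let $T:X\longrightarrow X$ be a continuous linear operator on a separable Banach space $X$ over $\KK=\RR$ or $\CC$. For $x\in X$ and $U\subset X$ consider the {\em return set}
\[
\Nc_T(x,U):=\{n\geq 0 \ ; \ T^nx\in U\}.
\]
The vector $x$ is {\em recurrent} if $\Nc_T(x,U)$ is infinite for each neighbourhood $U$ of $x$. It is {\em reiteratively}, {\em $\Uc$-frequently}, {\em frequently} or {\em uniformly recurrent} if all these return sets have, respectively, positive upper Banach density, positive upper density, positive lower density or bounded gaps. The resulting sets of vectors satisfy
\[
\URec(T)\subset\FRec(T)\subset\UFRec(T)\subset\RRec(T)\subset\Rec(T),
\]
and $T$ is said to have one of these properties when the corresponding set is dense. The study of these notions in Linear Dynamics began in \cite{CMP} and \cite{BGLP}.

A subset of $X$ is {\em dense lineable} if it contains a dense vector subspace. By the Herrero--Bourdon theorem, the hypercyclic vectors of a hypercyclic operator form such a set once $0$ is added. Recurrence behaves differently. L\'opez-Mart\'inez and Menet \cite[Theorem~2.1 and Remark~2.4]{LM} constructed, on each separable infinite-dimensional Banach space, a recurrent (even $\mathcal{AP}$-recurrent) operator for which $\Rec(T)$ is not dense lineable. Further examples were given in \cite{ArSa,SaSt}. None of these operators is reiteratively recurrent, because reiterative recurrence forces $\Rec(T)$ to be dense lineable (see \cite[Section~4]{LM}). This left the following four problems open.

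\begin{question}[{\cite[Problems~4.2]{LM}}]\label{Q:lin}
Is each of the sets $\RRec(T)$, $\UFRec(T)$, $\FRec(T)$ and $\URec(T)$ dense lineable whenever it is dense?
\end{question}

For ordinary recurrence, dense lineability is tied to the behaviour of direct sums, and Grivaux, L\'opez-Mart\'inez and Peris \cite{GLP} found recurrent operators $T$ such that $T\oplus T$ is not recurrent. So Question~\ref{Q:lin} has a natural companion.

\begin{question}[see {\cite[Section~8]{GL}}]\label{Q:sum}
If $T$ is reiteratively, $\Uc$-frequently, frequently or uniformly recurrent, does $T\oplus T$ have the same property?
\end{question}

The earlier answers that we know of are positive and need extra hypotheses. Sufficient conditions for dense lineability appear in \cite[Section~5]{GLP}, and frequently recurrent backward shifts are treated in \cite{CaMu}. Grivaux and L\'opez-Mart\'inez \cite{GL} proved that a reiteratively recurrent operator on a separable reflexive space has an invariant probability measure with full support, and they applied this to direct sums. Their work also settles uniform recurrence on Hilbert spaces, by means of unimodular eigenvectors. In the other direction, a frequently hypercyclic operator on $c_0$ may have no invariant measure with full support \cite{GM}, and the direct sum of two {\em different} frequently hypercyclic shifts on $c_0$ may fail to be $\Uc$-frequently hypercyclic \cite{BGMM}.

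We answer both questions on every separable Banach space. Recall that $X$ is {\em quasi-reflexive} if $X^{**}/X$ is finite-dimensional. Reflexive spaces and the James space are quasi-reflexive, whereas $c_0$, $\ell^1$, $L^1[0,1]$ and $C[0,1]$ are not.

\begin{theorem}\label{The:main}
Let $X$ be a real or complex separable Banach space.
\begin{enumerate}[{\em(a)}]
\item If an operator $T$ on $X$ is uniformly (resp.\ reiteratively) recurrent, then $\URec(T)$ (resp.\ $\RRec(T)$) is dense lineable and $T\oplus T$ is uniformly (resp.\ reiteratively) recurrent.
\item The following statements are equivalent:
\begin{enumerate}[{\em(i)}]
\item $X$ is quasi-reflexive;
\item $\FRec(T)$ is dense lineable for every frequently recurrent $T$ on $X$;
\item $\UFRec(T)$ is dense lineable for every $\Uc$-frequently recurrent $T$ on $X$;
\item $T\oplus T$ is frequently recurrent for every frequently recurrent $T$ on $X$;
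\item $T\oplus T$ is $\Uc$-frequently recurrent for every $\Uc$-frequently recurrent $T$ on $X$;
\item every frequently recurrent operator on $X$ has an invariant Borel probability measure with full support.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus the loss of dense lineability found in \cite{LM} persists for frequent recurrence exactly on the spaces that are not quasi-reflexive. It never occurs for uniform recurrence, which is stronger, or for reiterative recurrence, which is weaker.

Section~\ref{Sec:counter} contains the counterexample, and Section~\ref{Sec:qr} treats quasi-reflexive spaces. Together they prove part (b). Part (a) is proved in Section~\ref{Sec:pos}. In Section~\ref{Sec:final} we exhibit a uniformly recurrent operator without unimodular eigenvalues, which answers the last question of \cite{LM}.

\subsection{Notation and two general lemmas}

The recurrence notions above make sense for any continuous self-map of a topological space. We write $T_\infty:=T\times T\times\cdots$ for the product map on the Polish space $X^{\NN}$.

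\begin{lemma}\label{Lem:span}
Let $\Rc$ be one of $\URec$, $\FRec$, $\RRec$, and let $y=(y_i)_{i\in\NN}\in\Rc(T_\infty)$. Then the $T$-invariant subspace $E_y:=\lspan\{T^ny_i \ ; \ n\geq0,\ i\in\NN\}$ satisfies $E_y\subset\Rc(T)$ and $E_y\times E_y\subset\Rc(T\oplus T)$.
\end{lemma}
\begin{proof}
Each element of $E_y$ is $\Phi(y)$ for a continuous map $\Phi:X^{\NN}\longrightarrow X$ with $\Phi T_\infty=T\Phi$, and $\Nc_T(\Phi(y),U)=\Nc_{T_\infty}(y,\Phi^{-1}(U))$. The same argument applies to pairs.
\end{proof}

\begin{lemma}\label{Lem:measure}
If $\mu$ is a $T$-invariant Borel probability measure, then there is $y\in\FRec(T_\infty)$ such that $\cl{E_y}$ contains the support of $\mu$. In particular, if $\mu$ has full support, then $\FRec(T)$ is dense lineable and $T\oplus T$ is frequently recurrent.
\end{lemma}
\begin{proof}
The measure $\mu^{\otimes\NN}$ is $T_\infty$-invariant. By Birkhoff's theorem, almost every point of an open set returns to it with positive density. Using a countable base we get, as in \cite{GL}, that almost every $y$ is frequently recurrent. By independence, the coordinates of almost every $y$ are dense in the support of $\mu$.
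\end{proof}

\section{Dense but not dense lineable sets of frequently recurrent vectors}\label{Sec:counter}

Our aim in this section is the following result.

\begin{theorem}\label{The:counter}
Let $X$ be a separable Banach space that is not quasi-reflexive. There is a frequently recurrent operator $T$ on $X$, with $T-I$ compact, such that $\UFRec(T)$ is not dense lineable and $T\oplus T$ is not $\Uc$-frequently recurrent.
\end{theorem}

In view of Lemma~\ref{Lem:measure}, this operator violates each of the statements (ii)--(vi) of Theorem~\ref{The:main}.

We keep one idea from \cite{Auge} and \cite{LM}: the operator preserves a map $P:X\longrightarrow\KK^2$, and one value of $Px$ is incompatible with the desired recurrence. The dynamics on $\Ker(P)$ is different. It consists of periodic blocks, one for each time scale $8^k$, whose first coordinate stays almost constant for a while and then almost vanishes for a much longer time. We exploit this through differences of return times, in the spirit of Bayart and Ruzsa \cite{BaRu}.

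Every space $\KK^m$ carries the $\ell^1$-norm, denoted by $|\cdot|$. For quantities indexed by $k\in\NN$ we write $A_k\lesssim B_k$ if $A_k\leq Ck^CB_k$, where $C$ depends neither on $k$, nor on the time $n$, nor on the variable vectors involved. Thus {\em polynomial factors in $k$ are ignored}. Let $s(k)$ be one plus the exponent of $2$ in $k$. Then $s(k)\leq k$, and each set $\{k \ ; \ s(k)=r\}$ is an arithmetic progression with difference $2^r$.

\subsection{A biorthogonal system}

The hypothesis on $X$ is used only in the next lemma. It is a variant of the structure theorem of Davis and Johnson \cite{DJ} for non-quasi-reflexive spaces, and we prove it directly.

\begin{lemma}\label{Lem:system}
There are a constant $C_0$ and a biorthogonal system in $X\times X^*$, made of two sequences $(e_k,e_k^*)_{k\in\NN}$ and $(w_k,w_k^*)_{k\in\NN}$, such that:
\begin{enumerate}[{\em(a)}]
\item $\|e_k\|\leq C_0$, $\|e_k^*\|\leq C_0$, $\|w_k\|\leq C_0/s(k)$ and $\|w_k^*\|\leq C_0s(k)$;
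\item for $r,i\in\NN$ the series $g_{r,i}:=\sum_{k>i,\ s(k)=r}w_k^*$ converges pointwise on $X$, and $\|g_{r,i}\|\leq C_0r$;
\item the vectors annihilated by all but finitely many of the $e_k^*$ and $w_k^*$ are dense in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Helly's theorem: if $Y$ is a Banach space, $y^{**}\in Y^{**}$ and $F\subset Y^*$ is finite, then some $y\in Y$ with $\|y\|\leq2\|y^{**}\|$ agrees with $y^{**}$ on $F$.

The space $X^{**}/X$ contains a normalized basic sequence. Hence there are $\xi_r\in X^{**}$ and $\Lambda_r\in X^{***}$ ($r\geq0$), with norms bounded by some $C$, such that $\Lambda_r$ vanishes on $X$ and $\Lambda_r(\xi_{r'})=\delta_{r,r'}$. Fix a dense sequence $(x_n)$ in $X$, and colour the positive integers by $\chi(2k-1):=0$ and $\chi(2k):=s(k)$. For $n=1,2,\dots$ and $r=\chi(n)$, apply Helly's theorem as follows.
\begin{enumerate}[--]
\item If $n$ is the first integer of colour $r$, subtract a vector of $X$ from $\xi_r$, so that the new $\xi_r$ has norm at most $3C$ and vanishes on $f_1,\dots,f_{n-1}$. No value $\Lambda_{r'}(\xi_r)$ changes.
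\item Choose $f_n\in X^*$ with $\|f_n\|\leq2C$ that agrees with $\Lambda_r$ on $x_1,\dots,x_n$, on $\zeta_1,\dots,\zeta_{n-1}$ and on $\xi_{\chi(1)},\dots,\xi_{\chi(n)}$.
\item Choose $\zeta_n\in X$ with $\|\zeta_n\|\leq6C$ that agrees with $\xi_r$ on $f_1,\dots,f_n$.
\end{enumerate}
Then $f_m(\zeta_n)=1$ if $m\leq n$ and $\chi(m)=\chi(n)$, and $f_m(\zeta_n)=0$ otherwise. Also $f_m(x_n)=0$ for $m\geq n$, so $f_m\to0$ pointwise on $X$. If $n^+$ denotes the next integer with the colour of $n$, the system $(\zeta_n,f_n-f_{n^+})_{n\in\NN}$ is biorthogonal. Put
\[
e_k:=\zeta_{2k-1},\quad e_k^*:=f_{2k-1}-f_{2k+1},\quad w_k:=\frac{\zeta_{2k}}{s(k)},\quad w_k^*:=s(k)\big(f_{2k}-f_{(2k)^+}\big).
\]
Now (a) holds with $C_0=6C$, each series in (b) telescopes to some $rf_n$, and the vectors $x_n$ give (c).
\end{proof}

\subsection{The periodic blocks}

Set $L_k:=8^k$ and let $M_k$ be the least power of $2$ with $M_k\geq4k^4L_{k+1}$. Note that $2M_k$ divides $M_{k+1}$. An integer $n\geq0$ will be called
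\begin{enumerate}[--]
\item {\em $k$-early} if $n\leq L_k$;
\item {\em $k$-active} if $4L_k\leq n\leq5L_k$;
\item {\em $k$-late} if its remainder modulo $M_k$ lies in $[L_{k+1},M_k-2k^2L_{k+1}]$.
\end{enumerate}
We write $v(0)$ for the first coordinate of $v\in\KK^m$, and $\be:=(1,0,\dots,0)$.

\begin{lemma}\label{Lem:block}
For each $k\in\NN$ there are an integer $D_k\lesssim1$, a linear map $S_k$ on $\KK^{1+D_k}$ and vectors $b_k,c_k\in\KK^{1+D_k}$ such that:
\begin{enumerate}[{\em(a)}]
\item $S_k^{M_k}=I$ and $\|S_k-I\|\lesssim2^{-k}$;
\item for every $v\in\KK^{1+D_k}$,
\begin{align*}
|(S_k^nv)(0)-v(0)|&\lesssim2^{-k}|v| &&\text{if } 0\leq n\leq L_k,\\
|(S_k^nv)(0)|&\lesssim2^{-k}|v| &&\text{if } L_{k+1}\leq n\leq k^2L_{k+1};
\end{align*}
\item the pair $(S_k^nb_k,S_k^nc_k)$ is at distance $\lesssim2^{-k}$ from $(\be,0)$, from $(\be,\be)$ or from $(0,0)$ when $n$ is, respectively, $k$-early, $k$-active or $k$-late.
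\end{enumerate}
\end{lemma}
\begin{proof}
Write $L=L_k$, $M=M_k$ and $d=k^{10}$, so that $32k^4L\leq M<64k^4L$. Let $E$ be the space of $\KK$-valued trigonometric polynomials with period $M$ and degree at most $d$, and let $(S_kp)(t):=p(t+1)$. On $E$ define
\[
\Gamma(p):=\max\Big\{\sup_{0\leq t\leq L}|p(t)-p(0)|,\ \sup_{L_{k+1}\leq t\leq k^2L_{k+1}}|p(t)|\Big\},\qquad \tn{p}:=2^k\Gamma(p)+2^{-k}\|p\|_\infty.
\]

The kernel $\kappa(t):=4^d\binom{2d}{d}^{-1}\cos^{2d}(\pi t/M)$ belongs to $E$, is non-negative and has mean $1$. Since $\cos\theta\leq\exp(-\theta^2/2)$ on $[0,\pi/2]$, at every point $t$ whose distance from $M\ZZ$ is at least $L$ we have
\[
\kappa(t)\leq(2d+1)\exp(-\pi^2dL^2/M^2)\leq(2d+1)\exp(-\pi^2k^2/4096)\lesssim4^{-k}.
\]
Let $b_k$ and $c_k$ be the convolutions of $\kappa$, for the normalized measure on $\RR/M\ZZ$, with the indicator functions of $[-L,7L]+M\ZZ$ and $[3L,7L]+M\ZZ$. They belong to $E$ and take values in $[0,1]$. On the three sets
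\[
[0,2L],\qquad[4L,6L],\qquad[8L,M-2L]+M\ZZ,
\]
the pair $(b_k(t),c_k(t))$ is at distance $\lesssim4^{-k}$ from $(1,0)$, $(1,1)$ and $(0,0)$, respectively. If $n$ is $k$-early, $k$-active or $k$-late, then $n+[0,L]$ lies in the first, second or third set, respectively. In all three cases $n+[L_{k+1},k^2L_{k+1}]$ lies in the third set. For all these $n$ it follows that $\Gamma(S_k^nb_k)+\Gamma(S_k^nc_k)\lesssim4^{-k}$, and so
\begin{equation}\label{eq:small}
\tn{S_k^nb_k}+\tn{S_k^nc_k}\lesssim2^{-k}.
\end{equation}

The numbers $b_k(0)$ are positive and tend to $1$, so $\be:=b_k/b_k(0)$ satisfies $\tn{\be}\lesssim2^{-k}$. Take an Auerbach basis of $E_0:=\{p\in E \ ; \ p(0)=0\}$ for the norm $\tn{\cdot}$. We identify $E$ with $\KK^{1+D_k}$, where $D_k:=2d$, using $\be$ followed by that basis. The first coordinate of $p$ is then $p(0)$, and $\tn{p}\leq|p|\leq2d\tn{p}$ on $E_0$. As $|p(0)|\leq2^k\tn{p}$, we obtain for every $p\in E$ that
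\begin{equation}\label{eq:norms}
\tn{p}\lesssim|p|\qquad\text{and}\qquad|p-p(0)\be|\lesssim\tn{p}.
\end{equation}
The first inequality gives $\Gamma(p)\lesssim2^{-k}|p|$, which implies (b). The second one, together with \eqref{eq:small} and the values of $b_k(n)$ and $c_k(n)$, gives (c).

Finally, \eqref{eq:norms} implies $\|p\|_\infty\lesssim2^k|p|$ and $|p|\lesssim2^k\|p\|_\infty$. Bernstein's inequality yields $\|S_kp-p\|_\infty\leq(2\pi d/M)\|p\|_\infty\lesssim8^{-k}\|p\|_\infty$. Hence $\|S_k-I\|\lesssim2^k\cdot8^{-k}\cdot2^k=2^{-k}$. Clearly $S_k^M=I$, so (a) holds.
\end{proof}

\subsection{Constructing the operator $T$}

Choose scalars $\rho_r$ with $|\rho_r|\leq r$ such that the sequence $(\rho_r)_{r\in\NN}$ runs through a countable dense subset of $\KK$ and takes each of its values infinitely often. Put $a_r:=(1,\rho_r)$ and $z:=(0,1)$. For $\lambda\in\KK$ and $r\leq i$ we have
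\begin{equation}\label{eq:dist}
|z-\lambda a_r|=|\lambda|+|1-\lambda\rho_r|\geq\frac{|\lambda\rho_r|+|1-\lambda\rho_r|}{r}\geq\frac1i.
\end{equation}

Split the pairs $(e_n,e_n^*)$ into disjoint finite groups: one group of size $2$ and, for each $k\in\NN$, one of size $2$ and one of size $3D_k$. A group of size $m$ defines a coordinate map $X\longrightarrow\KK^m$ of norm at most $C_0m$ and an embedding $\KK^m\longrightarrow X$ of norm at most $C_0$. For the three kinds of groups we denote these pairs of maps by $(P,V)$, $(u_k,U_k)$ and $(h_k,H_k)$, respectively.

Let $R_k:=S_k\oplus S_k\oplus S_k$, acting on $F_k:=(\KK^{1+D_k})^3$. We write the elements of $F_k$ as $(\alpha,\beta,h)$. Here $\alpha\in\KK^2$ lists the first coordinates of the first two copies, $\beta\in\KK$ is the first coordinate of the third copy, and $h\in\KK^{3D_k}$ lists all remaining coordinates. Define $Q_k:X\longrightarrow F_k$ and $J_k:F_k\longrightarrow X$ by
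\begin{align}
Q_kx&:=\big(\pi_k(x),w_k^*(x),h_k(x)\big),\qquad\pi_k(x):=Px+\frac{u_k(x)}{k^2}-\sum_{r=1}^kg_{r,k}(x)\,a_r,\label{eq:Q}\\
J_k(\alpha,\beta,h)&:=k^2U_k\alpha+\beta\Big(w_k+\sum_{s(k)\leq i<k}i^2U_ia_{s(k)}\Big)+H_kh.\label{eq:J}
\end{align}
By Lemma~\ref{Lem:system}, $\|Q_k\|\lesssim1$ and $\|J_k\|\lesssim1$. We have $\pi_l(i^2U_i\alpha)=\delta_{l,i}\alpha$. Moreover, $\pi_l(w_k)=-a_{s(k)}$ if $s(k)\leq l<k$, and $\pi_l(w_k)=0$ otherwise. So every $\pi_l$ annihilates the vector in brackets in \eqref{eq:J}, and therefore
\[
Q_lJ_k=\delta_{l,k}I,\qquad PJ_k=0,\qquad Q_kVa=(a,0,0)\quad\text{for }a\in\KK^2.
\]
We now set
\[
T:=I+\sum_{k\in\NN}J_k(R_k-I)Q_k.
\]
The $k$-th term has finite rank and norm $\lesssim2^{-k}$, so $T$ is bounded and $T-I$ is compact. The relations above give, by induction on $n$,
\begin{equation}\label{eq:powers}
PT=P,\qquad Q_kT=R_kQ_k,\qquad T^n=I+\sum_{k\in\NN}J_k(R_k^n-I)Q_k.
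\end{equation}

\subsection{Recurrence properties of $T$}

\begin{proposition}\label{Pro:frec}
The operator $T$ is frequently recurrent.
\end{proposition}
\begin{proof}
Fix a value $a=(1,\rho)$ of the sequence $(a_r)$, and let $v_k:=(b_k,\rho b_k,c_k)\in(\KK^{1+D_k})^3$. In the notation $(\alpha,\beta,h)$, Lemma~\ref{Lem:block}(c) says that $R_k^nv_k$ is at distance $\lesssim2^{-k}$ from $(a,0,0)$, $(a,1,0)$ or $0$ when $n$ is, respectively, $k$-early, $k$-active or $k$-late. The constants may depend on $a$. Taking $n=0$, we see that
\[
x_a:=Va+\sum_{k\in\NN}J_k\big(v_k-(a,0,0)\big)
\]
is well defined. It satisfies $Px_a=a$ and $Q_kx_a=v_k$ for all $k$.

Take $r\geq41$ with $a_r=a$, and put $q:=M_{r-1}$. Consider the integers $j>r$ with $s(j)=r$ and $2q\mid L_j$. For such $j$, let $G_{r,j}$ be the set of odd multiples of $q$ that are $j$-active and are $k$-late for all $r\leq k<j$. Let $G_r$ be the union of these sets.

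{\em The elements of $G_r$ are return times.} Let $n\in G_{r,j}$. For $k<r$ we have $R_k^nv_k=v_k$, since $M_k\mid q$. For $k\geq r$, up to an error $\lesssim2^{-k}$, the vector $R_k^nv_k-v_k$ equals
\[
(-a,0,0)\ \text{ if }r\leq k<j,\qquad(0,1,0)\ \text{ if }k=j,\qquad0\ \text{ if }k>j.
\]
In the last case we used that $n\leq L_{j+1}$ is $k$-early. Since $s(j)=r$ and $a_r=a$, formula \eqref{eq:J} gives
\[
\sum_{r\leq k<j}J_k(-a,0,0)+J_j(0,1,0)=w_j.
\]
Hence \eqref{eq:powers} yields, with $C$ independent of $r$, $j$ and $n$,
\begin{equation}\label{eq:return}
\|T^nx_a-x_a\|\leq\frac{C_0}{r}+C\sum_{k\geq r}k^C2^{-k}\qquad\text{for all }n\in G_r.
\end{equation}

{\em The set $G_r$ has positive lower density.} There are $L_j/(2q)$ odd multiples of $q$ in $[4L_j,5L_j]$. Let $r\leq k<j$. If one of them is not $k$-late, then it lies within $2k^2L_{k+1}$ of some $\ell M_k$. Here $\ell\geq1$ because $4L_j\geq L_{k+1}$, and $\ell\leq10L_j/M_k$ because $2k^2L_{k+1}\leq M_k/2$. Now $\ell M_k$ is an even multiple of $q$, and an interval $[-t,t]$ contains at most $2t$ odd integers. So the number of odd multiples discarded because of $k$ is at most
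\[
\frac{10L_j}{M_k}\cdot\frac{4k^2L_{k+1}}{q}\leq\frac{10L_j}{k^2q}.
\]
As $\sum_{k\geq r}10/k^2\leq1/4$, we get $\#G_{r,j}\geq L_j/(4q)$. The admissible $j$ form an arithmetic progression with difference $2^r$, so the lower density of $G_r$ is at least $(20q\,8^{2^r})^{-1}$.

{\em Conclusion.} Let $Y_0$ be the set of $y\in\Ker(P)$ annihilated by all but finitely many of the $e_k^*$ and $w_k^*$. Applying $I-VP$ to the vectors in Lemma~\ref{Lem:system}(c) shows that $Y_0$ is dense in $\Ker(P)$. If $y\in Y_0$, then $Q_ky=0$ for large $k$. By \eqref{eq:powers}, for large $r$ we have $T^ny=y$ for all $n\in G_r$. The right-hand side of \eqref{eq:return} tends to $0$ as $r\to\infty$, and $a_r=a$ for infinitely many $r$. Thus $\lambda x_a+y\in\FRec(T)$ for all $\lambda\in\KK$ and $y\in Y_0$. The closure of the set of these vectors, as $a$ also varies, contains $P^{-1}(\bigcup_r\KK a_r)$. This set is dense in $X$ because $\bigcup_r\KK a_r$ is dense in $\KK^2$.
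\end{proof}

\begin{proposition}\label{Pro:trap}
If $Px=z$, then $\{n\geq0 \ ; \ \|T^nx\|\leq B\}$ has density zero for every $B>0$. In particular, $x\notin\UFRec(T)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{Lem:block}(b) and \eqref{eq:powers}, there are numbers $\theta_k\lesssim2^{-k}$ such that, for every $y\in X$,
\begin{align}
|w_k^*(T^ny)-w_k^*(y)|&\leq\theta_k\|y\|&&\text{if }0\leq n\leq L_k,\label{eq:keep}\\
|\pi_k(T^ny)|+|w_k^*(T^ny)|&\leq\theta_k\|y\|&&\text{if }L_{k+1}\leq n\leq k^2L_{k+1}.\label{eq:forget}
\end{align}
We may assume $B\geq\|x\|$. Suppose that $A:=\{n\geq0 \ ; \ \|T^nx\|\leq B\}$ has positive upper density. Let $\Bc_k$ be the set of $n\in A$ with $n\geq L_{k+1}$ for which no $m\in A$ satisfies $L_{k+1}\leq n-m\leq k^2L_{k+1}$.

Since $0\in A$, the set $\Bc_k$ does not meet $[0,k^2L_{k+1}]$. Two elements of $\Bc_k$ in the same interval $(\ell k^2L_{k+1},(\ell+1)k^2L_{k+1}]$ differ by less than $L_{k+1}$, so each such interval contains at most $L_{k+1}$ of them. Therefore $\#(\Bc_k\cap[0,N])\leq N/k^2$ for {\em every} $N$. It follows that $A\setminus\bigcup_{k\geq i}\Bc_k$ is infinite for all large $i$.

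Fix such an $i$, and take $n$ in this set with $L_j\leq n<L_{j+1}$ and $j>i$. For $i\leq k<j$ we have $n\geq L_{k+1}$ and $n\notin\Bc_k$. So we may apply \eqref{eq:forget} to some $y=T^mx$ with $m\in A$, at time $n-m$, and obtain
\[
|\pi_k(T^nx)|+|w_k^*(T^nx)|\leq\theta_kB\qquad(i\leq k<j).
\]
For $k>j$, \eqref{eq:keep} gives $|w_k^*(T^nx)-w_k^*(x)|\leq\theta_kB$. On the other hand, $PT^nx=z$, so \eqref{eq:Q} reads
\[
z=\pi_i(T^nx)-\frac{u_i(T^nx)}{i^2}+\sum_{k>i,\ s(k)\leq i}w_k^*(T^nx)\,a_{s(k)}.
\]
The term $k=j$ is the only one that we have not estimated. If present, it is a multiple of some $a_r$ with $r\leq i$. Using \eqref{eq:dist} and $|a_r|\leq1+i$ for $r\leq i$, we deduce
\[
\frac1i\leq\theta_iB+\frac{2C_0B}{i^2}+(1+i)B\sum_{k>i}\theta_k+(1+i)\sum_{r=1}^i|g_{r,j}(x)|.
\]
Let $n\to\infty$ with $i$ fixed. Then $j\to\infty$, and the last sum tends to $0$ because each $g_{r,j}(x)$ is the tail of a convergent series. What remains on the right is $O(i^{-2})$, which is a contradiction for large $i$.
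\end{proof}

\begin{proof}[Proof of Theorem~\ref{The:counter}]
The operator $T$ is frequently recurrent by Proposition~\ref{Pro:frec}. The map $P$ sends any dense subspace onto $\KK^2$, so by Proposition~\ref{Pro:trap} no dense subspace lies in $\UFRec(T)$. If $T\oplus T$ were $\Uc$-frequently recurrent, there would be $(x_1,x_2)\in\UFRec(T\oplus T)$ with $Px_1$ and $Px_2$ linearly independent. All linear combinations of $x_1$ and $x_2$ would belong to $\UFRec(T)$, and $P$ maps one of them to $z$. This is impossible.
\end{proof}

\section{Frequent recurrence on quasi-reflexive spaces}\label{Sec:qr}

We now show that the hypothesis of Theorem~\ref{The:counter} is necessary. The next result extends the reflexive case, which is due to Grivaux and L\'opez-Mart\'inez \cite{GL}. With Lemma~\ref{Lem:measure}, it shows that (i) implies (ii)--(vi) in Theorem~\ref{The:main}.

\begin{theorem}\label{The:qr}
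Every operator $T$ on a separable quasi-reflexive Banach space $X$ has an invariant Borel probability measure whose support contains $\RRec(T)$.
\end{theorem}
\begin{proof}
It suffices to find, for each $x\in\RRec(T)$ and each neighbourhood of $x$, an invariant probability measure giving positive mass to that neighbourhood. A countable convex combination of such measures then works. Fix $x\in\RRec(T)$ and $\eps>0$.

{\em Step 1: a measure on the bidual.} This step is the case of adjoint operators from \cite{GL}, and we recall an argument. Some Banach limit is positive on $A:=\{n \ ; \ \|T^nx-x\|\leq\eps\}$. We view it as a probability measure $\mm$ on the Stone--\v{C}ech compactification of $\NN\cup\{0\}$, invariant under the shift $\sigma$. Let $\Omega$ be the union over $R\in\NN$ of the clopen sets $\cl{\{n \ ; \ \|T^nx\|\leq R\}}$. The map $n\mapsto T^nx$ extends to a weak$^*$-continuous map $\Theta:\Omega\longrightarrow X^{**}$, and we have $\sigma(\Omega)\subset\Omega$ and $\Theta\sigma=T^{**}\Theta$. The sets $\Omega\subset\sigma^{-1}(\Omega)$ have equal measure, so the restriction of $\mm$ to $\Omega$ is invariant. Since $X^{**}$ is separable, its norm and weak$^*$ Borel sets coincide. The normalized image of this restriction is thus a $T^{**}$-invariant Borel probability measure $\nu$ with
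\[
\nu(\{\xi\in X^{**} \ ; \ \|\xi-x\|\leq\eps\})>0.
\]

{\em Step 2: an invariant family of liftings.} This step does not depend on $x$ or $\eps$. Let $q:X^{**}\longrightarrow X^{**}/X$ be the quotient map. To each $T^{**}$-invariant probability measure associate the linear span of the support of its image under $q$. Averaging two measures adds these subspaces. As $X^{**}/X$ is finite-dimensional, some invariant $\nu_0$ gives a subspace $Z$ that contains all the others. If $Z=\{0\}$, then $\nu$ is carried by $X$ and we are done. So let $d:=\dim Z\geq1$.

Let $\Ec$ be the set of $\eta=(\eta_1,\dots,\eta_d)\in(X^{**})^d$ such that $q\eta_1,\dots,q\eta_d$ is a basis of $Z$. It has positive $\nu_0^{\otimes d}$-measure, since the support of the image of $\nu_0$ contains a basis of $Z$. Write $T^{**}\eta:=(T^{**}\eta_i)_i$. As $T^{**}(X)\subset X$, every linear relation among the $q\eta_i$ also holds among the $qT^{**}\eta_i$. Hence, for almost every $\eta$, the condition $T^{**}\eta\in\Ec$ implies $\eta\in\Ec$. Because $\nu_0^{\otimes d}$ is invariant, $\Ec$ is invariant up to a null set. The normalized restriction $\lambda$ of $\nu_0^{\otimes d}$ to $\Ec$ is therefore invariant.

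For $\eta\in\Ec$ let $R_\eta:Z\longrightarrow X^{**}$ be the linear map with $R_\eta(q\eta_i)=\eta_i$ for all $i$. It depends continuously on $\eta$. Fix $C$ such that $\lambda(\{\eta \ ; \ \|R_\eta\|\leq C\})>0$.

{\em Step 3: back to $X$.} The map $\Phi(\xi,\eta):=\xi-R_\eta(q\xi)$ is defined $(\nu\otimes\lambda)$-almost everywhere and takes values in $X$. If $q\xi=\sum_it_i\,q\eta_i$, then $qT^{**}\xi=\sum_it_i\,qT^{**}\eta_i$. So $\Phi(T^{**}\xi,T^{**}\eta)=T\Phi(\xi,\eta)$ almost everywhere, and the image $\mu$ of $\nu\otimes\lambda$ under $\Phi$ is $T$-invariant. If $\|\xi-x\|\leq\eps$ and $\|R_\eta\|\leq C$, then $\|q\xi\|\leq\eps$ and $\|\Phi(\xi,\eta)-x\|\leq(1+C)\eps$. Hence $\mu$ gives positive mass to the closed ball with centre $x$ and radius $(1+C)\eps$. Since $C$ does not depend on $\eps$, the proof is complete.
\end{proof}

\section{Dense lineable sets of uniformly and reiteratively recurrent vectors}\label{Sec:pos}

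Part (a) of Theorem~\ref{The:main} is contained in the following statement, which has no density assumption.

\begin{theorem}\label{The:pos}
Let $T$ be an operator on a separable Banach space, and let $\Rc$ be $\URec$ or $\RRec$. Then $\Rc(T)$ contains a $T$-invariant vector subspace $E$ that is dense in $\Rc(T)$ and satisfies $E\times E\subset\Rc(T\oplus T)$.
\end{theorem}

Let $(x_i)_{i\in\NN}$ be a dense sequence in $\Rc(T)$, and let $K_i$ be the closure of the orbit of $x_i$. Each $K_i$ is a $T$-invariant Polish space, not necessarily compact. We will find
\begin{equation}\label{eq:goal}
y\in\Rc(T_\infty)\cap\prod_{i\in\NN}K_i\quad\text{such that the orbit of each $y_i$ is dense in $K_i$.}
\end{equation}
Then $\cl{E_y}$ contains every $x_i$, and Theorem~\ref{The:pos} follows from Lemma~\ref{Lem:span} with $E=E_y$. Linearity plays no role in the proof of \eqref{eq:goal}.

\subsection{Uniform recurrence}

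We use three classical facts about compact metric systems (see \cite[Chapter~1]{Fur}): minimal subsets exist, all their points are uniformly recurrent, and the orbit closure of a uniformly recurrent point is minimal.

\begin{proof}[Proof of \eqref{eq:goal} for $\Rc=\URec$]
Let $\iota$ be a topological embedding of $X$ into the Hilbert cube $Q$. The map $\Psi(x):=(\iota(T^nx))_{n\geq0}$ is a topological embedding of $X$ into a countable power of $Q$, and it intertwines $T$ with the shift. The compact set $Y_i:=\cl{\Psi(K_i)}$ is the orbit closure of the uniformly recurrent point $\Psi(x_i)$, so it is minimal. Being completely metrizable, $\Psi(K_i)$ is a $G_\delta$-subset of $Y_i$.

Let $Y$ be a minimal subset of the product system $\prod_iY_i$. It projects onto each $Y_i$. Hence $\{\omega\in Y \ ; \ \omega_i\in\Psi(K_i)\}$ is a non-empty, forward invariant $G_\delta$-subset of $Y$, and it is dense by minimality. By Baire's theorem, some $\omega\in Y$ has the form $(\Psi(y_i))_i$ with $y_i\in K_i$ for all $i$. The point $\omega$ is uniformly recurrent and each $\omega_i$ has dense orbit in $Y_i$. Since $\Psi$ is an embedding, $y=(y_i)_i$ satisfies \eqref{eq:goal}.
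\end{proof}

\subsection{Reiterative recurrence}

The set $\RRec(T)$ can be dense and meager, even for a cyclic operator \cite[Theorem~3.1]{LM}. Inside a product of orbit closures the situation is better.

\begin{proposition}\label{Pro:generic}
Suppose that the $x_i$ are reiteratively recurrent. For each $d\in\NN$, the reiteratively recurrent points of $S:=T\times\cdots\times T$ are co-meager in $K:=K_1\times\cdots\times K_d$.
\end{proposition}

This implies \eqref{eq:goal} for $\Rc=\RRec$. Indeed, a point of $\prod_iK_i$ is reiteratively recurrent as soon as its projections to all finite initial products are. The points with dense orbit form a $G_\delta$-subset of $K_i$, which is dense because it contains the orbit of the recurrent point $x_i$. So a generic $y\in\prod_iK_i$ satisfies \eqref{eq:goal}.

The proof of the proposition takes place in the Bohr compactification $G$ of $\ZZ$, with Haar probability measure $dg$. We regard $\ZZ$ as a dense subgroup of $G$, and bars over subsets of $\ZZ$ denote closures in $G$. For $\varphi\in C(G)$, every Banach limit of $(\varphi(n))_{n\geq0}$ equals $\int\varphi\,dg$. In particular, a non-empty open subset of $G$ meets $\NN$ in a set of positive lower density. We need the following theorem of F{\o}lner \cite{Fol}:
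\begin{enumerate}[--]
\item {\em If $A\subset\NN\cup\{0\}$ has positive upper Banach density, then $0$ has a neighbourhood $B$ in $G$ such that $(B\cap\NN)\setminus(A-A)$ has density zero.}
\end{enumerate}
Convolutions on a compact group are a familiar tool for such difference sets (see \cite{BFW}). The sets $H_i$ below play the role of the generic equicontinuous factors of \cite{HY}.

\begin{proof}[Proof of Proposition~\ref{Pro:generic}]
For non-empty open sets $U,V\subset K_i$ put
\[
A_i(U):=\Nc_T(x_i,U),\qquad D_i(U,V):=A_i(V)-A_i(U)\subset\ZZ.
\]
Preimages under $T$ are taken in $K_i$. If $a\in A_i(U)$, then $T^{-a}(U)$ is a neighbourhood of $x_i$ and $A_i(U)\supset a+A_i(T^{-a}(U))$. So every $A_i(U)$ has positive upper Banach density. Let
\[
H_i:=\bigcap_O\cl{D_i(O,O)},\qquad H:=H_1\times\cdots\times H_d,
\]
where $O$ runs over the open neighbourhoods of $x_i$ in $K_i$. Note that $0\in H_i=-H_i$. If $a\in A_i(U)$ and $b\in A_i(V)$, then the neighbourhood $O=T^{-a}(U)\cap T^{-b}(V)$ of $x_i$ satisfies $b-a+D_i(O,O)\subset D_i(U,V)$. This and F{\o}lner's theorem give two properties:
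\begin{enumerate}[(P1)]
\item $\cl{D_i(U,V)}+H_i\subset\cl{D_i(U,V)}$;
\item each point of $D_i(U,V)$ has a neighbourhood $B$ in $G$ such that $(B\cap\NN)\setminus D_i(U,V)$ has density zero.
\end{enumerate}

A set of positive upper Banach density has positive mass for some Banach limit. Taking a convex combination along a countable base of $K_i$, we get a Banach limit $\mm_i$ with $\mm_i(\one_{A_i(U)})>0$ for every non-empty open $U\subset K_i$. For $A\subset\NN\cup\{0\}$, the positive functional $\varphi\mapsto\mm_i(\one_A\varphi)$ on $C(G)$ is dominated by Haar measure. It therefore has a density $f_{i,A}:G\longrightarrow[0,1]$, which we may take to vanish outside $\cl A$. Up to null sets, $f_{i,A}$ is finitely additive in $A$, it equals $1$ for $A=\NN\cup\{0\}$, and the density associated with $\{m\geq0 \ ; \ m+n\in A\}$ is $f_{i,A}(\cdot+n)$.

A {\em box} is a product $U=U_1\times\cdots\times U_d$ of non-empty open sets $U_i\subset K_i$. For a box $U$ and $h\in G^d$ define
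\[
F_U(h):=\int_G\prod_{i=1}^df_{i,A_i(U_i)}(h_i+g)\,dg,\qquad C(U):=\prod_{i=1}^d\cl{A_i(U_i)}.
\]
The function $F_U$ is continuous, because translation is continuous in $L^1(G)$. It is invariant under the diagonal translations $h\mapsto h+(g,\dots,g)$, and its integral is $\prod_i\mm_i(\one_{A_i(U_i)})>0$. If $F_U(h)>0$, some diagonal translate of $h$ lies in $C(U)$. Consequently,
\begin{equation}\label{eq:positive}
F_U\text{ is positive at some point of }C(U).
\end{equation}

{\em Step 1. If $U,V$ are boxes with $F_U(h)>0$ and $F_V(h+\eta)>0$ for some $h\in G^d$ and $\eta\in H$, then $S^n(U)\cap V\neq\emptyset$ for some $n\in\NN$.}

Write $D_i:=D_i(U_i,V_i)$ and $\psi_i(t):=\int_Gf_{i,A_i(U_i)}(u)\,f_{i,A_i(V_i)}(u+t)\,du$. The function $\psi_i$ is continuous and vanishes outside $\cl{D_i}$. By continuity and Fubini's theorem,
\[
0<\int_{G^d}F_U(h')F_V(h'+\eta)\,dh'=\int_G\prod_{i=1}^d\psi_i(\eta_i+g)\,dg.
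\]
So the last integrand is positive on a non-empty open set $B_0$, and (P1) shows that $B_0\subset\cl{D_i}$ for every $i$. By (P2) we can choose successively non-empty open sets $B_0\supset B_1\supset\cdots\supset B_d$ such that $(B_i\cap\NN)\setminus D_i$ has density zero. As $B_d\cap\NN$ has positive lower density, some $n\in\NN$ belongs to all the $D_i$. Write $n=b_i-a_i$ with $a_i\in A_i(U_i)$ and $b_i\in A_i(V_i)$. The point $(T^{a_i}x_i)_i$ lies in $U$, and its image under $S^n$ lies in $V$.

{\em Step 2. If $W$ is a box, $F_W(h)>\delta>0$ and $N\in\NN$, then there is a box $V$ with $F_V(h)>0$ such that $\#(\Nc_S(y,W)\cap[0,N))>\delta N$ for all $y\in V$.}

For $p\subset\{0,\dots,N-1\}$ let $A_{i,p}$ be the set of $m\geq0$ such that $\{0\leq n<N \ ; \ m+n\in A_i(W_i)\}=p$. For each $i$ these sets partition $\NN\cup\{0\}$. Hence the non-negative numbers
\[
c(p_1,\dots,p_d):=\int_G\prod_{i=1}^df_{i,A_{i,p_i}}(h_i+g)\,dg
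\]
add up to $1$. Moreover $\sum_{p\ni n}f_{i,A_{i,p}}=f_{i,A_i(W_i)}(\cdot+n)$, so
\[
\sum_{p_1,\dots,p_d}c(p_1,\dots,p_d)\,\#(p_1\cap\cdots\cap p_d)=\sum_{n=0}^{N-1}F_W\big(h+(n,\dots,n)\big)=NF_W(h)>\delta N.
\]
Choose $p_1,\dots,p_d$ with $c(p_1,\dots,p_d)>0$ and $\#(p_1\cap\cdots\cap p_d)>\delta N$, and let $V_i:=\bigcap_{n\in p_i}T^{-n}(W_i)$. Since $A_i(V_i)\supset A_{i,p_i}\neq\emptyset$, these sets form a box $V$ with $F_V(h)\geq c(p_1,\dots,p_d)>0$. Every $y\in V$ visits $W$ at all times in $p_1\cap\cdots\cap p_d$.

{\em Step 3. Every box $W$ contains a box $W'$ such that $\Nc_S(y,W)$ has positive upper Banach density for a co-meager set of $y\in W'$.}

By \eqref{eq:positive} and continuity, there is $a\in\prod_iA_i(W_i)$ with $F_W(a)>0$. Put $\delta:=F_W(a)/2$, and take an open neighbourhood $B$ of $0$ in $G$ such that $F_W>\delta$ on $a+B^d$. By compactness, $x_i$ has an open neighbourhood $O_i$ with $\cl{D_i(O_i,O_i)}\subset H_i+B$. Pick $t_i\in A_i(O_i)$ with $t_i\geq a_i$, and let
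\[
W_i':=W_i\cap T^{-(t_i-a_i)}(O_i).
\]
This open set contains $T^{a_i}x_i$. If $n\in A_i(W_i')$, then $n+t_i-a_i\in A_i(O_i)$, so $n-a_i\in D_i(O_i,O_i)$. Therefore $C(W')\subset a+B^d+H$.

Let $U\subset W'$ be any box, and let $N\in\NN$. By \eqref{eq:positive} there is $h\in C(U)\subset C(W')$ with $F_U(h)>0$. As $H=-H$, some $\eta\in H$ satisfies $h+\eta\in a+B^d$, and thus $F_W(h+\eta)>\delta$. Apply Step~2 at the point $h+\eta$, and then Step~1. We find that $U$ meets the open set
\[
\mathcal{O}_N:=\big\{y\in K \ ; \ \#(\Nc_S(y,W)\cap[m,m+N))>\delta N\text{ for some }m\geq0\big\}.
\]
So $\mathcal{O}_N\cap W'$ is dense in $W'$ for every $N$. For $y\in\bigcap_N\mathcal{O}_N$ we have $\Bdsup(\Nc_S(y,W))\geq\delta$, which proves Step~3.

To finish, fix a box $W$ and apply Step~3 to all boxes contained in $W$. The set of $y\in W$ with $\Bdsup(\Nc_S(y,W))=0$ is then meager in each member of a family of boxes whose union is dense in $W$. Hence it is meager. Letting $W$ run over a countable base of boxes, we conclude that a generic point of $K$ is reiteratively recurrent.
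\end{proof}

This completes the proofs of Theorems~\ref{The:pos} and~\ref{The:main}.

\section{Final comments and open problems}\label{Sec:final}

On a complex Hilbert space, the closure of $\URec(T)$ is the closed linear span of the unimodular eigenvectors \cite[Theorem~1.9]{GL}. In \cite[Section~4]{LM} it is left open whether this holds on every Banach space, which would have been a route to the dense lineability of $\URec(T)$. Theorem~\ref{The:pos} shows that the closure of $\URec(T)$ is always a subspace, but the description by eigenvectors fails.

\begin{example}
{\em There is a uniformly recurrent operator on a non-zero separable complex Banach space that has no unimodular eigenvalue.} Let $\rho=(\rho_n)_{n\geq0}$ be the Rudin--Shapiro sequence. We use two of its classical properties (see \cite{Que}). First, it is a uniformly recurrent point of the shift on $\{-1,1\}^{\NN\cup\{0\}}$. Second, there is a constant $C$ with $|\sum_{n<N}\rho_{m+n}z^n|\leq C\sqrt N$ for all $m$, $N$ and $|z|=1$.

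The backward shift $B$ is bounded on the Banach space of complex sequences for which
\[
\|x\|:=\sup_{N\geq1}\ \sup_{|z|=1}\ N^{-2/3}\Big|\sum_{n<N}x_nz^n\Big|<\infty.
\]
If $B^m\rho$ and $\rho$ agree in their first $N_0$ places, then $\|B^m\rho-\rho\|\leq2CN_0^{-1/6}$. So $\rho$ is a uniformly recurrent vector, and so is every vector in the linear span of its orbit. The restriction of $B$ to the closure of that span is therefore uniformly recurrent. An eigenvector for a unimodular $\lambda$ would be a non-zero multiple of $(\lambda^n)_{n\geq0}$, but this sequence has infinite norm.
\end{example}

Two matters remain outside the scope of our methods. The operator of Theorem~\ref{The:counter} satisfies $PT=P$, so it is not hypercyclic and says nothing about the direct sum of a frequently hypercyclic operator with itself. Also, our positive results apply Baire's theorem to countably many orbit closures, so they need separability.

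\begin{question}
Let $T$ be a uniformly (resp.\ reiteratively) recurrent operator on a non-separable Banach space. Must $\URec(T)$ (resp.\ $\RRec(T)$) be dense lineable?
\end{question}

\end{document}
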